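# The longest life of Gauss-Bonnet corrected black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work in $D\le 11$ dimensions has shown that the Gauss-Bonnet (GB) term slows the evaporation of black holes by orders of magnitude. We derive the law of this effect at large $D$, in closed form and uniformly for all couplings $\alpha\ge0$, from two-sided bounds on the exact grey-body factors of gravitons. The largest factor by which the GB term can prolong the life of a black hole of given mass is asymptotic to $4\sqrt e\,2^D D^{-3/2}$. It is reached at $\alpha\simeq r_0^2/2D$, where $r_0$ is the horizon radius. At large $D$ the suppression is caused entirely by cooling: the change in the grey-body factors does not reduce the emission, and tensor gravitons dominate at every coupling. An exponential grey-body suppression of tensor gravitons does occur in higher Lovelock theories, for which we give a criterion and an explicit example.

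## I. Introduction

In more than four dimensions the Einstein action can be supplemented by higher curvature terms that keep the field equations of second order. The first of them is the GB term, which also arises in the low energy limit of string theory. The corresponding static black hole was found in [1]. Small black holes in theories with extra dimensions would be seen through their Hawking radiation [2], so one needs to know how this term changes the evaporation.

In Einstein gravity the share of gravitons in the radiation grows with $D$, and most of them are of the tensor type [3]. After the early studies [4,5] of evaporation with curvature corrections, Konoplya and Zhidenko [6] computed the graviton emission of GB black holes numerically for $5\le D\le11$. They found a suppression by up to about three orders and attributed it to two causes: the lower temperature, which they identified as the main one, and an exponential decrease of the tensor grey-body factor. They also found that tensor gravitons lose their dominance, and they left open the exact share of the grey-body factor in the effect. The review [7] retains both causes.

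Later work includes grey-body factors at first order in $\alpha$ [8] and the emission of test fields in pure Lovelock gravity [9]. Lifetimes have been estimated from an assumed Stefan-Boltzmann law [10,11]. For Schwarzschild black holes, Hod [12] argued that geometric optics becomes accurate at large $D$ (see also [13]), and the resulting lifetime was given in [14]. To our knowledge, no formula with a controlled error has been obtained for the graviton luminosity or the lifetime at finite GB coupling.

Here we shall obtain such formulas for large $D$ and all $\alpha\ge0$. They show that *the prolongation of life has a maximum*. At equal masses,

$$\max_{\alpha\ge0}\frac{\tau}{\tau_{\rm Schw}}=4\sqrt e\,\frac{2^D}{D^{3/2}}\,[1+o(1)].\tag{1}$$

They also answer the question of [6] in this limit, by separating the effects of temperature and scattering exactly. Geometric optics, which is the idea of [12], cannot simply be assumed for this purpose. The potentials depend on the polarization and need not have a single peak, and tunnelling competes with a Boltzmann factor that is exponential in $D$.

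Section II gives the wave equations and the shape of their potentials. In Sec. III we bound the transmission coefficients and sum over multipoles. Section IV contains the emission rates and the lifetime. Section V discusses the role of the grey-body factors and of higher Lovelock terms, and Sec. VI concludes. As in [6], the evaporation is treated quasistatically in the canonical ensemble.

## II. The wave-like equations

Put $n=D-2$ and $m=D-1$. Throughout, $D$ exceeds a sufficiently large absolute constant. The letter $C$ denotes positive constants independent of $D$, $\alpha$ and the multipole number, and $\lesssim$ is an inequality up to such a constant. The sign $\simeq$ means that the ratio tends to one as $D\to\infty$, uniformly in the stated range of the coupling.

### A. Gravitational perturbations

We take the Lagrangian $R+\frac\alpha2(R_{abcd}R^{abcd}-4R_{ab}R^{ab}+R^2)$, so that $\alpha$ is the parameter in the metric of [6]. Define

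$$a=\frac{(D-3)(D-4)\,\alpha}{2r_0^2}.$$

The mass is $M\propto r_0^{D-3}(1+a)$. In units $r_0=1$, and with $y=m\ln r$, the solution is

$$ds^2=f\,dt^2-\frac{dr^2}{f}-r^2d\Omega_n^2,\qquad f=1-z,\qquad z=r^2\psi,\qquad \psi+a\psi^2=\xi\equiv(1+a)e^{-y}.\tag{2}$$

Let $p=(1+2a\psi)^{-2}=(1+4a\xi)^{-1}$. Then

$$\partial_yp=p(1-p),\qquad \partial_yz=-\theta z,\qquad \theta=\frac{1+\sqrt p}{2}-\frac2m\in[\tfrac13,1].\tag{3}$$

The temperature is

$$T_H=\frac{D-3}{4\pi}\,\kappa,\qquad \kappa=\frac{1+a\frac{D-5}{D-3}}{1+2a}\in[\tfrac13,1].\tag{4}$$

Perturbations of the tensor, vector and scalar types, $X=T,V,S$, obey $\Psi_{xx}+(\omega^2-V_X)\Psi=0$ with $dx=dr/f$ [15]. We use the potentials in the form of Takahashi and Soda [16]. Let a prime denote $d/dr$, let $\lambda=\ell(\ell+n-1)$ with $\ell\ge2$, and put

$$Y=r^{n-1}(1+2a\psi),\qquad h=r\sqrt{Y'},\qquad H=2(\lambda-n)+\frac{nm(1+a)}{Y},\qquad K=\frac{HY}{h}.$$

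Then

$$\begin{aligned}
V_T&=\lambda\frac{fc_T}{r^2}+\frac{h_{xx}}h,\qquad
V_V=(\lambda-n)\frac{fc_V}{r^2}+h\Big(\frac1h\Big)_{xx},\\
V_S&=\frac{2\lambda f}{nr}\big(\ln (rK)\big)'+K\Big(\frac1K\Big)_{xx}.
\end{aligned}\tag{5}$$

Here $c_V=rY'/[(n-1)Y]$ and $c_T=rY''/[(n-2)Y']$. Together with $c_S=[2(n-1)c_V-(n-2)c_T]/n$, they are the squared angular speeds of the gravitons [17]. Explicitly,

$$c_V=A\equiv1-\frac{m(1-p)}{2(n-1)},\qquad c_T=3-\frac{(n-1)A+(n-3)/A}{n-2}.\tag{6}$$

As functions of $p\in[0,1]$, the speeds and their derivatives differ by $O(1/n)$ from

$$\bar c_V=\bar A=\frac{1+p}2,\qquad \bar c_T=3-\bar A-\frac1{\bar A},\qquad \bar c_S=3\bar A+\frac1{\bar A}-3.\tag{7}$$

Equations (6) and (7) give $0.45\le c_X\le1+O(n^{-2})$.

With $L=\ell+(n-1)/2$, every potential has the form

$$V=L^2v+\frac{n^2f}{r^2}\,U,\qquad v=\frac{fc}{r^2},\qquad |U|+|\partial_yU|+|\partial_y^2U|\le C.\tag{8}$$

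For $T$ and $V$ this follows from $\partial_x=(mf/r)\partial_y$, because by (3) and (6) the $y$-derivatives of $f$, $c$, $\ln Y$ and $\ln h$ are bounded.

For $S$, put $\chi=nm(1+a)/(YH)\in(0,1)$. The first term of $V_S$ equals $\lambda fr^{-2}[c_S-2(n-1)\chi c_V/n]$. Since $Y\ge1+a$ and $H\ge\lambda$, we have $\lambda\chi\le nm$. The relations $\partial_y\ln H=-\chi\,\partial_y\ln Y$ and $\partial_y\chi=-\chi(1-\chi)\,\partial_y\ln Y$ then give (8).

### B. Test scalar and brane-localized fields

A massless bulk scalar ($X=B$, $\ell\ge0$) has the potential $V_T$ with $c=1$ and $h=r^{n/2}$. It therefore satisfies (8).

On a four-dimensional brane the gauge field has the potential $\ell(\ell+1)f/r^2$, and the scalar has the additional term $ff'/r$ [6]. For the Dirac field one may use $\mathcal W^2+\mathcal W_x$, with $\mathcal W=(\ell+1)\sqrt f/r$ and $\ell\ge0$. Since $f'>0$ and $f<1$, all three obey

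$$V\ge \ell(\ell+1)f/r^2.\tag{9}$$

### C. The shape of the barrier

For each bulk sector define

$$\Omega^2=\max v=v(y_*),\qquad b=1/\Omega,\qquad \Delta=\Omega^2-v.$$

Thus $b$ is the critical impact parameter of that polarization. Evaluating $v$ at $y=\sqrt n$ shows that $0.44\le\Omega^2\le1.01$.

Let $\rho=z+p(1-p)^j$, with $j=2$ for $T$ and $j=1$ for $V$ and $S$. For $B$ let $\rho=z$. The exponent is larger for $T$ because $d\bar c_T/dp$ lies between two positive multiples of $1-p$. Equations (3) and (7) give

$$|\partial_y(fc)|+|\partial_y^2(fc)|\lesssim\rho+\frac{p(1-p)}n,\qquad e^{-2w}\le\frac{\rho(y+w)}{\rho(y)}\le e^{w}\quad(w\ge0).\tag{10}$$

The next lemma says that the barrier is flat wherever it is close to its maximum.

**Lemma 1.** *For all $a\ge0$ and $y\ge0$, one has $\rho\lesssim\Delta+1/n$.*

*Proof.* Since $\rho\le2$, there is nothing to prove where $\Delta$ exceeds a fixed positive constant. This covers $r\ge2$. Let $r<2$, and suppose that on $[y,y+1]$

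$$\partial_yc\ge p(1-p)^j/C-C/n.\tag{11}$$

For $z,s\in[0,1]$ we have $z+(1-z)s\ge(z+s)/2$. Hence

$$\partial_y(fc)=c\theta z+(1-z)\partial_yc\ge\rho/C-C/n,$$

and a bound of the same form holds for $\partial_yv$. The claim follows from $\Delta(y)\ge v(y+1)-v(y)$ and (10). The same argument covers $B$.

By (7), condition (11) holds everywhere for $T$ and $V$, and for $S$ when $p\ge1/4$. There remain the points of the sector $S$ with $p<1/4$, where $c_S\le\frac12+O(1/n)$.

If $4a(1+a)\le e^{n/10}$, then $\Omega^2\ge v(n/5)\to e^{-2/5}>\frac12$, so $\Delta$ is bounded below at these points. Otherwise $p\le e^{-n/20}$ for $y\le n/20$, and (11) holds trivially for $y\le n/20-1$. At the remaining points $v\le\frac12e^{-1/10}+o(1)$, whereas $\Omega^2\ge v(\sqrt n)\to\frac12$. So $\Delta$ is again bounded below. ∎

## III. Calculation of the energy-emission rate

Let $\Gamma_\ell(\omega)$ be the exact transmission probability. The power emitted in one sector is

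$$P_X=\sum_\ell N^X_\ell\int_0^\infty\Gamma_\ell\,\varphi\,\frac{d\omega}{2\pi},\qquad \varphi(\omega)=\frac{\omega}{e^{\omega/T_H}-1}.\tag{12}$$

We write

$$I(\Lambda)=\int_0^\Lambda\Gamma\,d\omega,\qquad G(\Lambda)=\int_\Lambda^\infty\varphi\,d\omega,\qquad \eta=n^{-1/4},\qquad \Omega_\pm=\Omega\Big(1\pm\frac\eta n\Big).$$

In the next two subsections we take $L\ge L_1\equiv nT_Hb/3$. Then $\nu\equiv L/n^2\gtrsim1$, and (8) gives $V\ge0$ and $|V-L^2v|\lesssim L^2/n^2$.

### A. Transmission below the barrier

A potential with two peaks can have transmission resonances. We therefore bound the integral of $\Gamma$ over frequencies, which needs only a lower bound for $V$ on one interval.

**Lemma 2.** *Let $V\ge0$ be continuous and integrable. Suppose that $V\ge\Lambda^2+k^2$ on an interval $[x_1,x_2]$ of length $d\ge1/k$. Then $I(\Lambda)\le5\sqrt{\Lambda k}\;e^{-kd/2}$.*

*Proof.* Let $\Psi_\omega$ be the scattering solution with unit incident amplitude, so that $|{\rm Im}(\bar\Psi_\omega\partial_x\Psi_\omega)|=\omega\Gamma$. Let $\phi$ be the real solution with $\phi(x_1)=0$ and $\phi_x(x_1)=1$. Expressing $\Psi_\omega$ through its data at $x_1$ gives

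$$\big|{\rm Im}\big(\bar\Psi_\omega(x_1)\Psi_\omega(x_2)\big)\big|=\omega\Gamma\,|\phi(x_2)|.$$

For $\omega\le\Lambda$, Sturm comparison gives $\phi(x_2)\ge k^{-1}\sinh kd$.

Since $V\ge0$, the heat kernel of $-\partial_x^2+V$ is bounded by the free one [18]. By the eigenfunction expansion,

$$\int_0^\infty e^{-\omega^2/\Lambda^2}|\Psi_\omega(x)|^2\,\frac{d\omega}{2\pi}\le\frac{\Lambda}{\sqrt{4\pi}}.$$

The Cauchy-Schwarz inequality now yields

$$\int_0^\Lambda\omega\Gamma\,d\omega\le \frac{e\sqrt\pi\,\Lambda k}{\sinh kd}\le12\Lambda k\,e^{-kd}.$$

Finally, $I(\omega)\le\omega$, so $I(\Lambda)^2=2\int_0^\Lambda I\,\Gamma\,d\omega\le2\int_0^\Lambda\omega\Gamma\,d\omega$. ∎

Take $\Lambda=\Omega L(1-s/n)$ with $\eta\le s\le n$. Lemma 1 gives $\rho(y_*)\lesssim1/n$, and (10) then gives $\Delta(y_*+w)\lesssim(e^w-1)/n$. Thus $\Delta\le\Omega^2s/2n$ on an interval of tortoise length $d\gtrsim\ln(1+s)/n$. On this interval $V-\Lambda^2\gtrsim L^2s/n$. By Lemma 2,

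$$I(\Lambda)\lesssim L\exp\big[-\nu\sqrt{ns}\,\ln(1+s)/C\big].\tag{13}$$

In this range $\sqrt{ns}\,\ln(1+s)\gtrsim n^{1/8}+s\ln n$. The gain in the Boltzmann exponent is only $(\Omega L-\Lambda)/T_H\lesssim\nu s$. Therefore

$$I(\Lambda)\,e^{-\Lambda/T_H}\lesssim L\,e^{-\Omega L/T_H}\,e^{-\nu n^{1/8}/C}.$$

Both $\varphi/T_H$ and $|d\varphi/d\omega|$ are $\lesssim(1+\omega/T_H)e^{-\omega/T_H}$. Integrating by parts, we obtain

$$\int_0^{\Omega_-L}\Gamma\varphi\,d\omega\lesssim L^3e^{-\Omega L/T_H}e^{-\nu n^{1/8}/C}\lesssim\eta\,G(\Omega L).\tag{14}$$

### B. WKB bound above the barrier

We use the Schwarzian bound of Boonserm and Visser [19]. If $Q=\omega^2-V$ is everywhere positive and tends to $\omega^2$ at both ends, then

$$\Gamma\ge{\rm sech}^2\Big(\frac12\int\big|Q^{-1/4}(Q^{-1/4})_{xx}\big|\,dx\Big).$$

The integrand is $\big|\frac5{16}Q_x^2Q^{-5/2}-\frac14Q_{xx}Q^{-3/2}\big|$. Integration by parts gives $\int Q_x^2Q^{-5/2}dx=\frac23\int Q_{xx}Q^{-3/2}dx$. Hence

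$$1-\Gamma\le J^2/16,\qquad J=\int|V_{xx}|\,Q^{-3/2}dx.$$

Let $\omega\ge\Omega_+L$. Lemma 1 gives $Q\gtrsim L^2(\Delta+\eta/n)\gtrsim\eta L^2(\rho+1/n)$. By (8) and (10),

$$|V_{xx}|\,dx=m\Big|\partial_y\Big(\frac fr\,\partial_yV\Big)\Big|\,dy\lesssim nL^2\Big[\rho+\frac{p(1-p)}n+\frac1{n^2r^3}\Big]dy.$$

The last two terms in the bracket have integrals $O(1/n)$, so after multiplication by $(\rho+1/n)^{-3/2}$ they contribute $O(\sqrt n)$. For the first term we change variables by (3):

$$\int\frac{\rho\,dy}{(\rho+1/n)^{3/2}}\le\int_0^1\frac{3\,dz}{(z+1/n)^{3/2}}+\int_0^1\frac{(1-p)^{j-1}\,dp}{[p(1-p)^j+1/n]^{3/2}}\lesssim\sqrt n.$$

Thus $J\lesssim n^{3/2}L^{-1}\eta^{-3/2}\lesssim n^{-1/8}$, and

$$1-\Gamma\lesssim\eta\qquad\text{for }\omega\ge\Omega_+L.\tag{15}$$

### C. Graviton emission

Equations (14) and (15), together with $0\le\Gamma\le1$, give for $L\ge L_1$

$$(1-C\eta)\,G(\Omega_+L)\le\int_0^\infty\Gamma\varphi\,d\omega\le(1+C\eta)\,G(\Omega_-L).\tag{16}$$

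The multiplicities listed in [6] can be written as

$$N^S_\ell=N^B_\ell=\frac{2L}{(n-1)!}\prod_{i=1}^{n-2}(\ell+i),\qquad \frac{N_\ell^V}{N_\ell^S}=\frac{g_V\lambda}{\lambda+n-2},\qquad \frac{N_\ell^T}{N_\ell^S}=\frac{g_T(\lambda-n)}{\lambda+n-2},$$

where $g_V=D-3$ and $g_T=(D-1)(D-4)/2$. We also set $g_S=g_B=1$. The factors $\ell+i$ are symmetric about $L$. Hence $N_\ell^X\le2g_XL^{n-1}/(n-1)!$ for all $\ell$, with relative deficit $O(n^3/L^2)=O(1/n)$ for $L\ge L_1$.

For $L\ge L_1$ the logarithmic derivative of $L^{n-1}G(\Omega_\pm L)$ is $O(1/n)$. The sum may therefore be replaced by an integral, with relative error $O(1/n)$. The complete integral is

$$\int_0^\infty\frac{2L^{n-1}}{(n-1)!}\,G(\Omega_\pm L)\,\frac{dL}{2\pi}=\frac{(D-1)\,\zeta(D)}{\pi}\,T_H^D\,\Omega_\pm^{-n}.$$

In both the sum and the integral, the range $L<L_1$ contributes at most $CT_H^2(L_1+1)^n/n!\lesssim(e/3)^nT_H^Db^n$ per polarization, which is negligible. Since $\Omega_\pm^{-n}=b^n[1+O(\eta)]$, we have proved the following.

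**Theorem 1.** *For $X=T,V,S,B$, uniformly in $a\ge0$,*

$$P_X=g_X\,\frac{D-1}{\pi}\,T_H^D\,b_X^{D-2}\,\big[1+O(D^{-1/4})\big].\tag{17}$$

### D. Emission of the bulk scalar and of the brane fields

Since $c_T\le1+O(n^{-2})$, we have $b_B^n\lesssim b_T^n$. Hence $P_B\lesssim D^{-2}P_T$.

For a brane field, (9) gives $V\ge\ell^2/10$ on $2\le r\le3$. For $\ell\ge5$, Lemma 2 with $\Lambda=k=\ell/5$ gives $I(\ell/5)\le\ell e^{-\ell/10}$. The multiplicities are $O(\ell+1)$, and the Fermi factor is smaller than the Bose factor. The power is therefore

$$\lesssim T_H^2+\sum_{\ell\ge5}\ell\,\big[T_H\,\ell e^{-\ell/10}+G(\ell/5)\big]\lesssim T_H^4.$$

Since $T_H\gtrsim D$, any fixed number of bulk scalars and brane fields is negligible compared with $P_T$.

## IV. Results

### A. Suppression of the emission

Put $\sigma=\frac12\big(1+\sqrt{1+64a^2/D}\big)$ and

$$\Sigma_X=\min\Big\{(1+a)\,\Phi_X,\ \frac{k_X}{8\sqrt2}\,D\,2^{D/2}\Big\},\tag{18}$$

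where $\Phi_X$ and $k_X$ are given in the table.

| Type | $\Phi_X$ | $k_X$ |
|---|---|---|
| tensor | $\sigma\,e^{(1-\sigma)/(2\sigma)}$ | $e^{5/2}$ |
| vector | $1+2a$ | $e^{2}$ |
| scalar | $1+4a$ | $e^{3/2}$ |

The second entry in (18) matters only when $a$ is exponentially large in $D$.

**Theorem 2.** *For $X=T,V,S$, uniformly in $a\ge0$, one has $b_X^{D-1}\simeq\frac12eD\,\Sigma_X$. At equal horizon radii, therefore,*

$$\frac{P_X(a)}{P_X(0)}\simeq\kappa^D\,\Sigma_X^{\frac{D-2}{D-1}}.\tag{19}$$

*Tensor gravitons carry the fraction $1-O(D^{-1/2})$ of the total power.*

*Proof.* We have $b^m=\exp(\min F)$, where $F=y-\frac m2\ln(fc)$. By Lemma 1, $z\lesssim1/n$ at $y_*$. Moreover, either $(1-p)^j\lesssim1/n$ there, which we call an outer peak, or $p\lesssim1/n$, which we call an inner peak.

*Outer peak.* Consider points with $z\lesssim1/n$, $(1-p)^j\lesssim1/n$ and $e^y\lesssim n(1+a)^2$. There $\delta\equiv1-A=2a\xi\,[1+o(1)]$ and $z\simeq r^2\xi$. By (6),

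$$c_T=1-\delta^2+O(\delta^3+\delta/n),\qquad c_V=1-\delta,\qquad c_S=1-2\delta+O(\delta^2).$$

Also $nz=n\xi+o(1)$. For $a\le n^3$ this holds because $r\to1$. For $a>n^3$ both sides are $o(1)$, because $\xi\lesssim1/a$ and $r^2\lesssim a^{4/m}$. Writing $\xi=2u/m$, we obtain

$$F=\ln\frac{m(1+a)}{2u}+o(1)+\begin{cases}u+8a^2u^2/D,&X=T,\\(1+2a)u,&X=V,\\(1+4a)u,&X=S.\end{cases}\tag{20}$$

The explicit part is minimal at $1/u=\sigma$, $1+2a$ and $1+4a$, respectively. These points satisfy the three conditions imposed above and give $e^F\simeq\frac12em(1+a)\Phi_X$.

In particular, $b^m\lesssim n(1+a)^2$ for every $a$. Since $F\ge y-o(1)$ everywhere, the condition on $e^y$ also holds at $y_*$. An outer peak therefore gives the first entry of (18).

*Inner peak.* Here $\Omega^2\le\frac12+O(1/n)$, so $2^{m/2}\lesssim b^m\lesssim n(1+a)^2$. This is impossible for $a<e^{n/10}$, where the first entry of (18) is indeed the smaller one.

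For $a\ge e^{n/10}$ and $y\le\sqrt n$ we have, up to exponentially small terms,

$$v=c_0\,\frac{1-r^{-(n-3)/2}}{r^2},\qquad 2c_0=\frac{n-5}{n-2},\quad \frac{n-3}{n-1},\quad \frac{n-1}{n}\qquad(X=T,V,S).$$

The maximum lies at $r^{(n-3)/2}=m/4$, where $v=\frac12-O(n^{-1}\ln n)$. An inner peak at $y>\sqrt n$ would be lower than this. The maximum gives $e^F\simeq e^2m^2c_0^{-m/2}/16$, which corresponds to the second entry of (18). Both candidate values are attained and the true minimum is one of them, so $b^m\simeq\frac12em\Sigma_X$. Theorem 1 then gives (19).

Finally, $\Phi_T\ge\sigma/\sqrt e\gtrsim1+a/\sqrt D$. Hence $\Sigma_V,\Sigma_S\lesssim\sqrt D\,\Sigma_T$, and (17) gives $P_V\lesssim D^{-1/2}P_T$ and $P_S\lesssim D^{-3/2}P_T$. The other fields were bounded in Sec. III D. ∎

By (20), $\Phi_T=\min_{u>0}u^{-1}\exp(u-1+8a^2u^2/D)$. It follows that $\Phi_T\ge1$ and $d\ln\Phi_T/d\ln a=1-1/\sigma$. Thus $\Sigma_T$ is nondecreasing in $a$, with logarithmic derivative at most $2$.

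### B. The lifetime

Let $\tau=\int_0^MdM/P$ at fixed $\alpha$. The total power $P$ includes the gravitons and any fixed number of the fields of Sec. II B. From now on $a$ and $r_0$ denote the initial values, and $\tau_{\rm Schw}$ is the lifetime at $\alpha=0$ for the same initial mass.

**Theorem 3.** *Uniformly in $a\ge0$,*

$$\frac{\tau}{\tau_{\rm Schw}}\simeq\frac{(1+a)^{-\frac2{D-3}}}{1-\gamma}\;\kappa^{-D}\;\Sigma_T^{-\frac{D-2}{D-1}},\qquad \gamma=\frac{2a}{(1+a)(1+2a)}.\tag{21}$$

*If $\ln(1+a)=o(D)$, which includes both fixed $a$ and fixed $\alpha/r_0^2$, then*

$$\frac{\tau}{\tau_{\rm Schw}}\simeq\Big(\frac{1+2a}{1+a}\Big)^{D}\,\frac{(1+2a)\,e^{2a/(1+a)}}{(1+a+2a^2)\,\Phi_T}.\tag{22}$$

*The maximum over all $\alpha\ge0$ is given by (1). It is reached at $a\simeq D/4$, that is, at $\alpha\simeq r_0^2/2D$.*

*Proof.* Write the radius during the evaporation as $r_0e^{-s/n}$, so that the dimensionless coupling is $ae^{2s/n}$. Let $\mathcal P(a)$ be the total power at unit horizon radius. Then

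$$\tau=\frac{Mr_0^2}{\mathcal P(a)}\int_0^\infty\frac{(n-1)e^{-(n+1)s/n}+(n-3)\,a\,e^{-(n-1)s/n}}{n(1+a)}\;\frac{\mathcal P(a)}{\mathcal P(ae^{2s/n})}\,ds.$$

By (4), $-d\ln\kappa/d\ln a=\gamma/2+O(1/n)$, and $\gamma\le6-4\sqrt2<0.35$. Theorem 2 and the properties of $\Sigma_T$ show that the integrand is $e^{-(1-\gamma)s}[1+o(1)]$ for bounded $s$, and is $\lesssim e^{-s/2}$ for all $s$. Both statements are uniform in $a$. Hence

$$\tau\simeq \frac{Mr_0^2}{(1-\gamma)\,\mathcal P(a)}.$$

The Schwarzschild black hole of the same mass has radius $r_0(1+a)^{1/(D-3)}$, which gives (21). Equation (22) follows because

$$\kappa^{-D}\simeq\Big(\frac{1+2a}{1+a}\Big)^De^{2a/(1+a)}.$$

For $D^{3/4}\le a\le D^2$ we have $\Phi_T\simeq4a/\sqrt{eD}$, and (22) becomes

$$\frac{\tau}{\tau_{\rm Schw}}\simeq\frac{e^{5/2}\sqrt D}{4a^2}\;2^D\,e^{-D/(2a)}.\tag{23}$$

The right-hand side has its only maximum at $a=D/4$, where it equals $4\sqrt e\,2^DD^{-3/2}$.

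For all $a$, Eq. (21) gives $\tau/\tau_{\rm Schw}\lesssim2^De^{-D/(2+2a)}\,\Sigma_T^{-n/m}$. For $a\le D^{3/4}$ this is $o(2^DD^{-3/2})$ because of the exponential. For $a\ge D^2$ the same is true because $\Sigma_T\gtrsim D^{7/2}$. ∎

## V. Discussions

### A. Cooling and grey-body factors

For $a\to0$, Eq. (22) reads

$$\ln(\tau/\tau_{\rm Schw})=aD\,[1+O(a)]+o(1).$$

When $1/D\ll a\ll1$, the metric function changes only by $O(a)$, while the lifetime grows by an unbounded factor. This is a precise form of the observation in [6] that a mild correction of the geometry has a large effect on the evaporation.

The proof of Theorem 1 uses only that the temperature is of order $D$. Lowering the temperature while keeping the Schwarzschild grey-body factors therefore produces the factor $\kappa^D$ in (19). The remaining factor is the whole effect of the grey-body factors, and it is at least one. At equal masses and for $\ln(1+a)=o(D)$, the result takes the form

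$$\frac{P_X}{P_X^{\rm Schw}}\simeq\Big(\frac{T_H}{T_{\rm Schw}}\Big)^D\Phi_X,\qquad \Phi_X\ge1.\tag{24}$$

The maximum (1) arises because the cooling saturates at $\kappa\simeq1/2$, while the capture cross section continues to grow with $a$.

The dimensions treated in [6] are not yet asymptotic. For $D=11$ and $\alpha/r_0^2=1/5$, substitution in (19) gives the following suppression factors.

| | tensor | vector | scalar |
|---|---|---|---|
| Eq. (19) | $1.9\times10^{-3}$ | $4.4\times10^{-3}$ | $7.9\times10^{-3}$ |
| Table I of [6] | $3.5\times10^{-4}$ | $1.7\times10^{-3}$ | $6.1\times10^{-3}$ |

The ordering agrees, and the values differ by at most a factor of about five. However, the loss of tensor dominance and the dominance of brane fields, both found in [6], do not persist as $D$ grows.

### B. Higher Lovelock terms

An exponential grey-body suppression of tensor gravitons can survive at large $D$ if further curvature terms are present. Let

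$$W(\psi)=\psi+a_2\psi^2+\dots+a_N\psi^N,$$

with $N$ and $a_k\ge0$ fixed in units $r_0=1$. Constants may now depend on $W$, and primes on $W$ and $\vartheta\equiv W/W'$ denote $d/d\psi$.

The black hole is given by $W(\psi)=W(1)e^{-y}$. The potentials are (5) with $Y=r^{n-1}W'$ and with $W(1)$ in place of $1+a$ [16]. Since $\partial_y\psi=-\vartheta$, we have $\kappa=(m\vartheta(1)-2)/(n-1)$, and the limiting speeds are

$$\bar c_V=\vartheta',\qquad \bar c_T=\vartheta'-\frac{\vartheta\vartheta''}{\vartheta'},\qquad \bar c_S=\vartheta'+\frac{\vartheta\vartheta''}{\vartheta'}.\tag{25}$$

We assume that they are positive on $0\le\psi\le1$, so that the perturbation equations are hyperbolic at large $D$ [17]. Then (8) holds as before.

**Theorem 4.** *Compare the total power with the Schwarzschild one at the same horizon radius.*

*(i) If $(1-\psi)\bar c_T<1$ on $(0,1]$, tensor gravitons dominate and $P/P_{\rm Schw}\simeq W(1)\,\kappa^D$.*

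*(ii) If $(1-\psi)\bar c_T>1$ somewhere on $(0,1]$, then $P_T/P_V\lesssim e^{-D/C}$. Vector gravitons dominate and $P/P_{\rm Schw}\simeq\frac2D(1+2a_2)\,W(1)\,\kappa^D$.*

*Proof.* The estimates (10) hold with $\rho=z$ and without the term containing $p$. Up to $O(\psi^2+\psi/n)$, the speeds $c_T,c_V,c_S$ are $1$, $1-2a_2\psi$ and $1-4a_2\psi$. Hence $\partial_y(fc)\gtrsim z$ in a fixed region $\psi\le\psi_0$.

The maximum of $v$ over this region therefore has $z\lesssim1/n$. The calculation (20) gives for it $b^m\simeq\frac12emW(1)$ times $1$, $1+2a_2$ and $1+4a_2$, respectively. The upper bound in (17) used only the barrier to the right of the peak, so it holds with these values of $b$ in all three sectors.

If $(1-\psi)\bar c_X<1$ on $(0,1]$, then $\Delta$ is bounded below for $\psi\ge\psi_0$. Lemma 1 then holds with $\rho=z$, and the lower bound in (17) follows as well. This always applies to vectors, since $\vartheta'=1-WW''/W'^2\le1$. We have thus obtained (i), the value of $P_V$, and the bound $P_S\lesssim P_V/D$.

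In case (ii), $v_T\ge(1+2\epsilon)^2$ on a fixed $y$-interval for some $\epsilon>0$. Lemma 2 gives $I((1+\epsilon)L)\lesssim Le^{-L/(C_0n)}$ for $L\ge L_1$. Fix $\epsilon_1>0$ so small that $\epsilon_1/T_H\le1/(2C_0n)$.

Split the frequency integral at $(1-\epsilon_1)L$ and $(1+\epsilon)L$. In the lowest range use (13) with $s\gtrsim n$, in the middle range the bound just obtained, and in the highest range $\Gamma\le1$. Each range contributes $\lesssim L^3e^{-(1+\epsilon_2)L/T_H}$ for a fixed $\epsilon_2>0$. Summing as in Sec. III C gives $P_T\lesssim T_H^De^{-D/C}$. ∎

GB gravity always belongs to case (i), because $3-\bar A-1/\bar A\le1$. Case (ii) occurs for the cubic theory $W=\psi+a\psi^2+a^2\psi^3$. With $w=a\psi$ and $R=1+2w+2w^2+4w^3+3w^4$, Eq. (25) gives $\bar c_V=R/W'^2$ and

$$\begin{aligned}
RW'^2\,\bar c_T&=1+6w+22w^2+36w^3+36w^4+26w^5+20w^6+24w^7+9w^8,\\
RW'^2\,\bar c_S&=(1+w-4w^2)^2+w^2+4w^3+30w^5+36w^6+24w^7+9w^8.
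\end{aligned}$$

All three speeds are positive, and $\bar c_T=1+2w^2+O(w^3)$. At a fixed small $w$, therefore, $(1-w/a)\bar c_T>1$ once $a$ is large enough.

## VI. Conclusions

We have found the emission rates of all three types of gravitons and the lifetime of GB black holes at large $D$, including the prefactors, for every nonnegative coupling. The long life discovered in [6] is exponential in $D$ and is caused by cooling. Its largest possible value is given by (1). The grey-body factors suppress tensor gravitons exponentially in $D$ only when terms beyond the quadratic one are included.

The results are asymptotic and we have not optimized the error terms, so for $D\le11$ the numerical values of [6] remain the accurate ones. We have treated the Lovelock action as exact, and the quasistatic description requires a sufficiently large initial entropy [14]. The Planckian final stage is outside this description; within the model, the lifetime is accumulated while the radius changes by a fraction of order $1/D$. Rotating black holes and Lovelock theories whose order grows with $D$ remain to be studied.

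## References

[1] D. G. Boulware and S. Deser, Phys. Rev. Lett. **55**, 2656 (1985).

[2] S. W. Hawking, Commun. Math. Phys. **43**, 199 (1975).

[3] V. Cardoso, M. Cavaglià and L. Gualtieri, JHEP **02** (2006) 021, hep-th/0512116.

[4] J. Grain, A. Barrau and P. Kanti, Phys. Rev. D **72**, 104016 (2005), hep-th/0509128.

[5] T. G. Rizzo, Class. Quantum Grav. **23**, 4263 (2006), hep-ph/0601029.

[6] R. A. Konoplya and A. Zhidenko, Phys. Rev. D **82**, 084003 (2010), arXiv:1004.3772.

[7] R. A. Konoplya and A. Zhidenko, arXiv:2610.24356.

[8] F. Moura and J. Rodrigues, arXiv:2609.39944.

[9] J. Tan, arXiv:2605.09756.

[10] H. Xu and M.-H. Yung, arXiv:1904.06503; C.-H. Wu, Y.-P. Hu and H. Xu, arXiv:2103.00257.

[11] G. K. Leontaris and G. Prampromis, arXiv:2611.28132.

[12] S. Hod, Class. Quantum Grav. **28**, 105016 (2011), arXiv:1107.0797.

[13] R. Emparan, R. Suzuki and K. Tanabe, JHEP **06** (2013) 009, arXiv:1302.6382.

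[14] F. Holdt-Sørensen, D. A. McGady and N. Wintergerst, arXiv:1908.08083.

[15] G. Dotti and R. J. Gleiser, Phys. Rev. D **72**, 044018 (2005); R. J. Gleiser and G. Dotti, Phys. Rev. D **72**, 124002 (2005).

[16] T. Takahashi and J. Soda, arXiv:1008.1618, Eqs. (24), (41), (45) and (46).

[17] H. S. Reall, N. Tanahashi and B. Way, arXiv:1406.3379; A. Chowdhury, A. K. Mishra and S. Chakraborty, arXiv:2410.08883.

[18] B. Simon, Bull. Amer. Math. Soc. **7**, 447 (1982).

[19] P. Boonserm and M. Visser, J. Phys. A **42**, 045301 (2009), arXiv:0808.2516, Sec. 4.1.
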